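# Periodic domains with exactly prescribed Neumann spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrabustovskyi proved that finitely many spectral gaps of the Neumann Laplacian on a periodic domain can be prescribed approximately, below a fixed energy, as the period tends to zero. We show that they can be prescribed exactly, for any period lattice, by a domain with smooth boundary. In dimensions $n\ge3$ we prescribe the entire spectrum by a domain with Hölder boundary. With no condition on the boundary, we prescribe the entire spectrum in every dimension $n\geq 2$ and allow infinitely many gaps.

## 1. Introduction

A domain is a connected open set $\Omega\subset\mathbb R^n$, $n\ge2$. Its Neumann Laplacian $A_\Omega$ is defined by the form $\int_\Omega|\nabla u|^2$ on $H^1(\Omega)$. Consider a set
$$S=[0,\infty)\setminus\bigcup_{j=1}^m(\alpha_j,\beta_j),\qquad 0<\alpha_1<\beta_1<\dots<\alpha_m<\beta_m. \tag{1}$$

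### Previous results

Given $L>\beta_m$, Khrabustovskyi [1] constructed $\varepsilon\mathbb Z^n$-periodic domains whose spectra have exactly $m$ gaps in $[0,L]$ for small $\varepsilon$. These gaps converge to $(\alpha_j,\beta_j)$ as $\varepsilon\to0$. Khrabustovskyi and Khruslov [2] obtained this with resonators of positive thickness, and with $L$ of order $\varepsilon^{-2}$. To my knowledge these are the best results for domains. They are asymptotic, they require a small period, and they leave the high-energy spectrum undetermined.

Exact results are known in other settings. On periodic quantum graphs, the left endpoints of the first $m$ gaps can be prescribed [3]. For weighted periodic discrete graphs, whose Laplacians are bounded, Khrabustovskyi and Muranova [4] recently prescribed all band edges. For bounded domains one can prescribe finitely many Neumann eigenvalues [5], the essential spectrum [6], or the essential spectrum together with a bounded part of the discrete spectrum [7].

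### New results

Let $\Gamma\subset\mathbb R^n$ be **any** lattice of rank $n$.

**Theorem 1.** *Let $n\ge2$, let $S$ be as in (1), and let $L>\beta_m$. There is a $\Gamma$-periodic domain $\Omega$ with $C^\infty$ boundary such that*
$$\sigma(A_\Omega)\cap[0,L]=S\cap[0,L].$$

**Theorem 2.** *Let $n\ge3$ and let $S$ be as in (1). There is a $\Gamma$-periodic domain $\Omega$ such that*
$$\sigma(A_\Omega)=S.$$
*Near each boundary point, $\Omega$ is the subgraph of a Hölder function, with an exponent depending only on $n$. The Floquet fibres of $A_\Omega$ have compact resolvent.*

**Theorem 3.** *Let $n\ge2$. Let $S\subset[0,\infty)$ be any set that is the closure of its interior and contains $[0,\alpha]\cup[\beta,\infty)$ for some $0<\alpha<\beta$. There is a $\Gamma$-periodic domain $\Omega$ with $\sigma(A_\Omega)=S$.*

For $\Gamma=\varepsilon\mathbb Z^n$, Theorem 1 gives the main theorem of [1] with no error in the gap edges, for every $\varepsilon>0$.

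Theorem 2 includes a Bethe–Sommerfeld statement, namely that there are no gaps at high energy. This property is known for Schrödinger operators with smooth periodic potentials [8], but that theorem does not apply to domains.

I do not prove that the entire spectrum can be prescribed with a Lipschitz boundary, or with compact-resolvent fibres when $n=2$.

### Method

For Theorem 1 we cover $S\cap[0,L]$ by narrow, strictly overlapping bands of weakly connected one-dimensional chains. We thicken the resulting graph and fix the gap edges by a topological argument. Turning approximate spectral data into exact data in this way goes back to [5, 7]; see also [3]. The thickening follows [9, 10].

For Theorem 2 we add infinitely many thin ridges. We exclude gaps by showing that the eigenvalue counting function depends on the quasimomentum, a classical approach [11]. A parity argument prevents cancellation between ridges of different heights.

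Theorem 3 adapts the resonator idea of [6].

## 2. Preliminaries

Fix a basis $\mathbf e_1,\dots,\mathbf e_n$ of $\Gamma$. After a dilation, which rescales $S$ and $L$, we may assume $|\mathbf e_1|=1$. We may also assume $L\ge\beta_m+1$.

We use periodic open sets and periodic weighted metric graphs. On a graph, each edge $e$ has a constant weight $p_e>0$. The squared norm is $\sum p_e\int_e|f|^2$, and the form is $\sum p_e\int_e|f'|^2$, on continuous, edgewise $H^1$ functions.

The Floquet fibre at $\theta\in\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ is defined by the same form on functions with $u(\cdot+\mathbf e_j)=e^{i\theta_j}u$, integrated over one period. Suppose the fibres have compact resolvent. Then their eigenvalues $\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ are continuous, and the spectrum is (see [12])
$$\bigcup_k[a_k,b_k],\qquad a_k=\min_\theta\lambda_k(\theta),\quad b_k=\max_\theta\lambda_k(\theta).$$
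Put $N(\lambda,\theta)=\#\{k:\lambda_k(\theta)<\lambda\}$. If $\lambda$ is not in the spectrum, then $N(\lambda,\cdot)$ is constant.

We say that *eigenvalues converge* if, for each $\Lambda$, the numbers $\min(\lambda_k,\Lambda)$ converge uniformly in $k$, in $\theta$, and in any auxiliary parameters.

For a form $q$, write $Q(u)=q(u)+\|u\|^2$. The following is a version of [10, Lemma 2.1].

**Lemma 4.** *Let $q,q'$ be closed nonnegative forms with compact resolvent. Suppose a linear map $J$ between their domains satisfies*
$$Q'(Ju)\le(1+\delta)Q(u),\qquad \|Ju\|^2\ge\|u\|^2-\delta Q(u).$$
*Then $(1+\lambda_k')^{-1}\ge(1+\lambda_k)^{-1}-2\delta$ for all $k$.*

*Proof.* Put $x=(1+\lambda_k)^{-1}$. We may assume $x>\delta$. On the span of the first $k$ eigenfunctions, $\|Ju\|^2\ge(x-\delta)Q(u)$. So $J$ is injective there, and $\|Ju\|^2/Q'(Ju)\ge(x-\delta)/(1+\delta)\ge x-2\delta$. Apply min–max. ∎

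Such maps in both directions, with $\delta\to0$, give convergence of eigenvalues.

### Admissible families

Let $X=\prod_{i=1}^{2m}[t_i^-,t_i^+]$. A *family* is a nondecreasing sequence of continuous nonnegative functions $\lambda_k(t,\theta)$ on $X\times\mathbb T^n$ that tends to infinity and has $\lambda_1(t,0)=0$. By compactness, it tends to infinity uniformly.

A family is *admissible* if there are integers $0<k_1<\dots<k_m$ with the following properties.

* **(A1)** The functions $E_{2j-1}=b_{k_j}-\alpha_j$ and $E_{2j}=a_{k_j+1}-\beta_j$ satisfy $|E_i|<1$ on $X$, and $\pm E_i>0$ on the face $t_i=t_i^\pm$.
* **(A2)** If $k\notin\{k_1,\dots,k_m\}$ and $b_k(t)\le L$, then $a_{k+1}(t)<b_k(t)$.

These conditions depend only on the functions $\min(\lambda_k,L+1)$.

**Lemma 5.** *Consider an admissible family.*

*(a) For some $t$, the union of the bands meets $[0,L]$ exactly in $S\cap[0,L]$.*

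*(b) Families whose eigenvalues converge to it are eventually admissible.*

*(c) For every $t$, each $\lambda\in[\beta_m+1,L]$ lies in some open interval $(a_k(t),b_k(t))$.*

*Proof.* (a) The Poincaré–Miranda theorem says that continuous functions with the sign conditions in (A1) have a common zero $t$. At this $t$, the intervals $(\alpha_j,\beta_j)$ are gaps. By (A2), no other gap meets $[0,L]$.

(b) Only finitely many $k$ are relevant. Condition (A2) says that $\max(b_k-L,\,b_k-a_{k+1})>0$ on $X$. So admissibility consists of finitely many strict inequalities between continuous functions on compact sets.

(c) Take the least $k$ with $b_k>\lambda$. Then $k>k_m$ by (A1). If $k=k_m+1$, then $a_k<\lambda$ by (A1). Otherwise $a_k<b_{k-1}\le\lambda$ by (A2). ∎

## 3. Proof of Theorem 1

### 3.1. Chains with one tunable band

**Lemma 6.** *Let $G$ be a periodic weighted graph, possibly disconnected. Add finitely many periodic families of edges of weight $p$, with both endpoints on $G$. As $p\to0$, the eigenvalues converge to those of the direct sum of $G$ and the Dirichlet Laplacians on the new edges. The convergence is uniform for edge lengths in a compact subset of $(0,\infty)$.*

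*Proof.* Let $f$ be in the form domain of $G$, and let $g$ be in $H_0^1$ of the new edges. Let $\hat f$ be the affine interpolation of $f$ along the new edges. Define $J(f,g)$ to be $f$ on $G$ and $\hat f+p^{-1/2}g$ on the new edges.

This is a bijection of form domains. Since the unweighted $H^1$ norm of $\hat f$ is at most $CQ(f)^{1/2}$, the map changes both $Q$ and the squared norm by $O(\sqrt p)Q$. Apply Lemma 4 to $J$ and $J^{-1}$. ∎

A *chain* is the real line, viewed as a $1$-periodic weighted graph with a vertex at $0$. Its eigenvalues depend only on $\theta_1$ and are even in $\theta_1$.

The transfer matrix of $(f,pf')$ over one period has determinant $1$. Thus $\lambda$ is an eigenvalue exactly when its trace is $2\cos\theta_1$, and eigenvalues are simple for $0<\theta_1<\pi$. It follows that each $\lambda_k$ is strictly monotone on $[0,\pi]$, and that the bands have nonempty, disjoint interiors.

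Fix $\lambda$. For $\theta_1>0$ close to $0$ and $\theta_1'<\pi$ close to $\pi$, it is an eigenvalue at neither point, and
$$N(\lambda,\theta_1)-N(\lambda,\theta_1')=\begin{cases}\pm1&\text{if $\lambda$ is interior to a band},\\0&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 7.** *Let $0<\eta<\Lambda$. There are chains $\mathcal C(s)$, $s\in[\eta,\Lambda]$, with fixed weights and with edge lengths continuous in $s$, and an integer $k\geq2$, such that for all $s$ and $\theta$*
$$\lambda_{k-1}<\eta,\qquad|\lambda_k-s|<\eta,\qquad\lambda_{k+1}>\Lambda.$$

*Proof.* Choose an integer $j\geq1$ so large that $\ell=1/(5+2j)$ satisfies $(\pi/(3\ell))^2>\Lambda+1$. Put $p_0=\tan^2(\ell\sqrt\eta)$, and define $\zeta=\zeta(s)\in(0,\ell]$ by
$$\tan(\ell\sqrt s)\tan(\zeta\sqrt s)=p_0.$$
Consider three consecutive edges of lengths $\ell,2\zeta,\ell$ and weights $1,p_0,1$, with free ends. Let $0<\kappa<\pi/(2\ell)$.

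An even eigenfunction with eigenvalue $\kappa^2$ would require $\tan\kappa\ell+p_0\tan\kappa\zeta=0$, which is impossible. An odd one exists exactly when $\tan\kappa\ell\,\tan\kappa\zeta=p_0$, that is, when $\kappa^2=s$. So the eigenvalues below $(\pi/(2\ell))^2$ are $0$ and $s$, both simple.

Complete this piece to a period of length $1$ as follows. Append an edge of length $3\ell-2\zeta$ and weight $p$. Then append $j$ pairs of edges of length $\ell$, with weights $1$ and $p$ in that order.

By Lemma 6, as $p\to0$ the eigenvalues converge to $0$ (with multiplicity $j+1$), then $s$, then numbers larger than $\Lambda+1$. Take $k=j+2$ and $p$ small. ∎

**Lemma 8.** *For every sufficiently large integer $P$, there is an admissible family formed by a direct sum of $P$ chains. Their weights are fixed, their edge lengths are continuous in $t$, and at least one chain is independent of $t$.*

*Proof.* Put $\Lambda=L+1$. Choose $\eta>0$ such that $10\eta$ is smaller than $1$ and than all distances between the numbers $0,\alpha_1,\beta_1,\dots,\beta_m,L$.

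*The base chain.* Lemma 7 with $s=\eta$ gives a chain $\mathcal C_*$ with spectrum in $[0,2\eta)\cup(\Lambda,\infty)$. Write its first band as $[0,3\eta']$, so that $0<3\eta'<\eta$.

Apply Lemma 7 again, with $\eta'$ in place of $\eta$. Let $I(s)=[I_-(s),I_+(s)]$ be the tunable band of the resulting chain $\mathcal C(s)$. Its length is less than $2\eta'$ and has a positive minimum, which we call $4\epsilon$. Both $I_-$ and $I_+$ are continuous and take every value in $[2\eta',\Lambda-\eta']$.

*Chains at the gap edges.* For each $j$, choose an interval $[t_{2j-1}^-,t_{2j-1}^+]$ on which $|I_+-\alpha_j|\le\epsilon$, with $I_+(t_{2j-1}^\pm)=\alpha_j\pm\epsilon$. Choose $[t_{2j}^-,t_{2j}^+]$ in the same way for $I_-$ and $\beta_j$. This defines $X$ and $2m$ chains $\mathcal C(t_i)$. Put
$$\alpha_j(t)=I_+(t_{2j-1}),\qquad \beta_j(t)=I_-(t_{2j}).$$

*Filling chains.* Let $\lambda\in[3\eta',L]$ have distance at least $2\epsilon$ from all the prescribed gaps. If some $\alpha_j$ lies in $(\lambda,\lambda+2\eta]$, choose $s$ with $I_+(s)=\lambda+\epsilon/2$. Otherwise choose $s$ with $I_-(s)=\lambda-\epsilon/2$.

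In both cases $\lambda$ is interior to $I(s)$, and $I(s)$ has distance more than $\epsilon$ from all the prescribed gaps. By compactness, the interiors of finitely many such bands cover all these $\lambda$.

For every $t$, the union of the spectra of the chosen chains meets $[0,L]$ in
$$[0,L]\setminus\bigcup_j(\alpha_j(t),\beta_j(t)).$$
Each point of this set, other than $0$ and the points $\alpha_j(t),\beta_j(t)$, is interior to a band of some chosen chain. For points within $2\epsilon$ of a prescribed gap, this holds because the bands $I(t_i)$ have length at least $4\epsilon$.

*Multiplicities.* Suppose there are $R$ chosen chains besides $\mathcal C_*$. Take $1,2,\dots,2^{R-1}$ copies of them, respectively. Add $P-2^R+1\ge2^R$ copies of $\mathcal C_*$. No nonempty signed sum of these multiplicities vanishes.

Let $k_j$ be the number of eigenvalues of the direct sum below $(\alpha_j+\beta_j)/2$. By continuity it does not depend on $t$ or $\theta$. We have $b_{k_j}=\alpha_j(t)$ and $a_{k_j+1}=\beta_j(t)$, so (A1) holds.

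For (A2), suppose that $\lambda=b_k(t)\le L$ and $a_{k+1}(t)\ge\lambda$. Then $N(\lambda,\theta)=k$ whenever $\lambda$ is not an eigenvalue at $\theta$. By (2) and the choice of multiplicities, $\lambda$ is not interior to any band of any chain. Since $k\ge1$, we also have $\lambda\ne0$. So $\lambda$ is some $\alpha_j(t)$ or $\beta_j(t)$, and $k=k_j$. ∎

### 3.2. A connected graph in $\mathbb R^n$

Take the lines $\Gamma+\mathbb R\mathbf e_i$ for $2\le i\le n$. Divide them into edges, called *connectors*, at the points $\Gamma+(j/J)\mathbf e_i$, where $j\in\mathbb Z$ and $J$ is a large integer.

Through all division points draw lines parallel to $\mathbf e_1$. Modulo $\Gamma$ there are $1+(n-1)(J-1)$ such lines. Each will carry one chain, with its integer vertices at the division points.

If $n\ge3$, we add one more line, for use in Theorem 2. Let $\operatorname{pr}$ be the orthogonal projection onto $\mathbf e_1^\perp$, and put
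$$\xi=\operatorname{pr}(\mathbf e_2+\dots+\mathbf e_n),\qquad H=\min(1,|\xi|/8).$$
The number $H$ does not depend on $L$. The lines drawn so far project onto the edges of the cells of the lattice $\operatorname{pr}\Gamma$. The segment $\{s\xi:0<s<1\}$ lies in the interior of one cell.

Choose a point $o$ on this segment with $|o|\le H$. Add the line $o+\mathbb R\mathbf e_1$, the connector $[0,o]$, and their $\Gamma$-translates. This line carries a chain independent of $t$, with its vertex $0$ at $o$. We call it the *special chain*.

Choose $J$ so large, and $|o|$ so small, that Lemma 8 applies and all Dirichlet eigenvalues of connectors exceed $L+1$. Give the connectors a sufficiently small weight. By Lemmas 6 and 5(b), we obtain an admissible family of connected periodic graphs $G_t$. Their edges are straight and meet only at vertices.

### 3.3. Thickening

Fix a smooth bounded convex domain $D\subset\mathbb R^{n-1}$ that lies in the lower half-space and agrees with it near $0$. For $n=2$, take $D=(-1,0)$. For each edge $e$, let $D_e\subset e^\perp$ be an image of $D$ under a linear similarity, with volume $p_e$.

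For each vertex $v$, take half-cylinders with cross-sections $D_e$ in the directions of the incident edges. They are disjoint outside a large ball. Join them to this ball and round the corners. The result is a smooth domain, made of a bounded connected Lipschitz junction $K_v$ and disjoint half-cylinders. All these choices are periodic and independent of $t$.

For small $r$, place $rK_v$ at $v$, and join the junctions by cylinders with cross-sections $rD_e$. This gives a smooth periodic domain $U_{t,r}$.

**Lemma 9.** *As $r\to0$, the eigenvalues of $U_{t,r}$ converge to those of $G_t$, uniformly in $t$.*

*Proof.* Identify the axis of each cylinder affinely with its edge. This changes lengths by a factor $1+O(r)$.

Given $f$ on $G_t$, extend it constantly across each cylinder and by $f(v)$ on each junction. Multiply the result by $r^{-(n-1)/2}$. The junctions have volume $O(r^n)$, so this map satisfies Lemma 4 with $\delta=O(r)$.

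Conversely, let $u$ be given on $U_{t,r}$. Let $f_e$ be its cross-sectional mean along $e$, and $c_v$ its mean over the junction at $v$, both multiplied by $r^{(n-1)/2}$. Scaling the trace and Poincaré inequalities on $K_v$ gives
$$|f_e(v)-c_v|^2\le Cr\,q(u).$$
Add an affine function to each $f_e$ so that its endpoint values become the numbers $c_v$. This defines a continuous quasiperiodic function $Ju$ on $G_t$. The correction has squared $H^1$ norm at most $Cr\,q(u)$. By Jensen's inequality,
$$Q(Ju)\le(1+C\sqrt r)Q(u).$$
In particular, $|c_v|^2\le CQ(u)$. The Poincaré inequalities on cross-sections and junctions give
$$\|u\|^2\le(1+Cr)\sum_ep_e\int_e|f_e|^2+Cr^2q(u)+Cr\sum_v|c_v|^2\le\|Ju\|^2+C\sqrt r\,Q(u).$$
Apply Lemma 4. ∎

For fixed $r$, the domains $U_{t,r}$ and $U_{t',r}$ are related by a periodic bi-Lipschitz map that translates junctions and stretches cylinders. Its derivative tends uniformly to the identity as $t'\to t$. So the eigenvalues are continuous in $(t,\theta)$.

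By Lemma 5(b), the family $U_t:=U_{t,r}$ is admissible for small fixed $r$. Lemma 5(a) proves **Theorem 1**. ∎

We record three further properties of this construction.

**(U1)** The boundary of $U_t$ contains a flat piece, because that of $D$ does.

**(U2)** We have $N_{U_t}(\lambda,\theta)\le C_U(1+\lambda)^{n/2}$, uniformly in $t$ and $\theta$. This follows by Neumann bracketing into junctions and cylinders.

**(U3)** Let $n\ge3$. Use orthonormal coordinates $(x,y,z)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$ centred at $o$, with $x$ along $\mathbf e_1$ and $z$ along $\xi$. We can arrange that, for some $\rho>0$,
$$\Pi=\{|y|<\rho,\ -\rho<z<2H\}\quad\text{satisfies}\quad U_t\cap\Pi=\Pi\cap\{z<0\},\tag{3}$$
and any two $\Gamma$-translates of $\Pi$ are equal or disjoint. The bi-Lipschitz maps above are the identity on $U_t\cap\Pi$.

To arrange (U3), note that the proof of Lemma 9 allows any connected Lipschitz junctions. Thicken the special chain to a tube $\{(y,z)\in\chi(x)D\}$, where the smooth positive function $\chi$ varies only in the junctions. Attach its connector from below, by a smooth neck in $\{z<0\}$ away from the axis.

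This part of the domain lies in $\{z<0\}$ and agrees with that half-space near the axis. For small $r$ and then small $\rho$, the choice of $\xi$ and $H$ keeps all other parts outside $\Pi$.

## 4. Attaching thin horns

Let $d\ge1$. Let $\varphi(z)=1-z$, or $\varphi(z)=e^{2cz/d}$ with $c\ge0$. Put
$$P=\{(y,z)\in\mathbb R^d\times(0,1):|y|<\varphi(z)\}.$$
Let $V\subset H^1(P)$ consist of the functions that depend only on $z$ and vanish at $z=0$. Let $0<\gamma_1<\gamma_2<\cdots$ be the eigenvalues of $\int_P|v'|^2$ on $V$, with real normalized eigenfunctions $\psi_i$. They are simple, since an eigenfunction is determined by $v'(0)$.

For $0<\epsilon\le1$, let $\gamma_i(\epsilon)$ be the eigenvalues of the form
$$s_\epsilon(u)=\int_P|\partial_zu|^2+\epsilon^{-2}\Big(\int_P|\nabla_yu|^2+\int_{z=0}|u|^2\Big),\qquad u\in H^1(P).$$

**Lemma 10.** *There is $C=C(d,\varphi)$ such that, for all $i$, $\epsilon$ and $u$,*
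$$0\le\gamma_i(\epsilon)^{-1/2}-\gamma_i^{-1/2}\le C\epsilon,\qquad \gamma_i(\epsilon)\ge C^{-1}i^{2/(d+1)},\tag{4}$$
$$\Big|\int_P\partial_zu\,\psi_1'-\gamma_1\int_Pu\,\psi_1\Big|\le C\epsilon\,s_\epsilon(u)^{1/2}.\tag{5}$$

*Proof.* Write $\langle u\rangle(z)$ for the mean of $u$ over the slice at height $z$. Put $v=\langle u\rangle-\langle u\rangle(0)$. Differentiating the mean of $u(\varphi(z)y,z)$ over $|y|<1$, and using the Poincaré inequality on slices, we obtain
$$\|v'-\langle\partial_zu\rangle\|+\|u-v\|\le C\big(\|\nabla_yu\|+\|u\|_{L^2(z=0)}\big)\le C\epsilon\,s_\epsilon(u)^{1/2}.\tag{6}$$
This holds first for smooth $u$, and then by density for all $u$, with $v\in V$. Since $\int_Pv'\psi_1'=\gamma_1\int_Pv\psi_1$, inequality (5) follows.

On the subspace where $v\perp\psi_1,\dots,\psi_{i-1}$, which has codimension at most $i-1$, inequality (6) gives
$$\|u\|\le\big(\gamma_i^{-1/2}(1+C\epsilon)+C\epsilon\big)s_\epsilon(u)^{1/2}.$$
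Also $\gamma_i(\epsilon)\le\gamma_i$, by restriction to $V$. This proves the first part of (4).

The second part is the Weyl bound on the Lipschitz domain $P$. It applies because $s_\epsilon\ge s_1$, and $s_1$ is equivalent to the squared $H^1$ norm. ∎

Now let $U$ be a periodic domain whose fibres have compact resolvent. Suppose it has a box $\Pi$ as in (3), with $H\le1$, whose translates are equal or disjoint. We allow two cases.

* **Ridges:** $d=n-2\geq1$, and $\Pi$ is infinite in the direction $x$ of $\mathbf e_1$.
* **Spikes:** $d=n-1$, and there is no $x$ coordinate.

Choose heights $h_\nu\le H$, either finitely many or tending to zero. Consider horns
$$P_\nu=\{0\le z<h_\nu,\ |y-y_\nu|<w_\nu\varphi(z/h_\nu)\}\subset\{|y|<\rho/2\}$$
with pairwise disjoint closures. Let $\Omega$ be the union of $U$ and all $\Gamma$-translates of the horns. It is a domain. We measure the thinness of the horns by
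$$W=\sum_\nu h_\nu^{-5}w_\nu^{1/n}.$$

For $0<\delta<1/2$, put
$$\mu_{\nu,i}=h_\nu^{-2}\gamma_i,\qquad\tilde\mu_{\nu,i}=h_\nu^{-2}\gamma_i(\delta h_\nu^2).$$
For $0<a\le b\le\lambda$ we have $b-a\le2\lambda^{3/2}(a^{-1/2}-b^{-1/2})$. Hence (4) gives
$$0\le\min(\mu_{\nu,i},\lambda)-\min(\tilde\mu_{\nu,i},\lambda)\le C\delta\,(h_\nu\sqrt\lambda)^3.\tag{7}$$

The *model eigenvalues* of a spike are the numbers $\mu_{\nu,i}$. Those of a ridge are $\mu_{\nu,i}+(\theta_1+2\pi l)^2$, $l\in\mathbb Z$. Let $N_\nu(\lambda,\theta)$ count those below $\lambda$. Define $\tilde N_\nu$ in the same way from $\tilde\mu_{\nu,i}$.

**Lemma 11.** *Fix the heights. Statements (a) and (c) hold when $W$ is small enough in terms of $n,\varphi,\rho,\delta$.*

*(a) The fibres of $A_\Omega$ have compact resolvent, and for all $\lambda>0$ and $\theta$,*
$$\sum_\nu N_\nu(\lambda,\theta)\le N_\Omega(\lambda,\theta)\le N_U\Big(\frac{\lambda+\delta}{1-\delta},\theta\Big)+\sum_\nu\tilde N_\nu(\lambda,\theta).$$

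*(b) As $W\to0$, the eigenvalues of $\Omega$ converge to the combined list of the eigenvalues of $U$ and all model eigenvalues. The convergence is uniform over all $U$ with the same box.*

*(c) For a spike, let $\psi$ be the $L^2$-normalized function proportional to $\psi_1(z/h_\nu)$ on $P_\nu$ and zero elsewhere. Then $\psi\in H^1(\Omega)$, and for all $u\in H^1(\Omega)$,*
$$\Big|\int\nabla u\cdot\nabla\psi-\mu_{\nu,1}\int u\psi\Big|\le C(d,\varphi)\,\delta\,\|u\|_{H^1(\Omega)}.$$

*Proof.* For ridges, all integrals are taken over one period in $x$. Let $\Sigma_\nu=P_\nu\cap\{z=0\}$ be the base of the horn.

The trace on $\{z=0\}$ maps $H^1(U\cap\Pi)$ boundedly into $L^{2n/(n-1)}$. For small $W$, Hölder's inequality therefore gives
$$\sum_\nu\delta^{-2}h_\nu^{-5}\int_{\Sigma_\nu}|u|^2\le C\delta^{-2}W\|u\|^2_{H^1(U\cap\Pi)}\le\delta\|u\|^2_{H^1(U\cap\Pi)}.\tag{8}$$
Consequently the fibre forms satisfy
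$$q_\Omega(u)\ge(1-\delta)q_U(u)-\delta\|u\|_U^2+\sum_\nu\Big[\int_{P_\nu}|\nabla u|^2+\delta^{-2}h_\nu^{-5}\int_{\Sigma_\nu}|u|^2\Big].\tag{9}$$
For small $W$ we also have $w_\nu\le\delta h_\nu^3$. After a unitary rescaling to $P$, the $(y,z)$ part of the $\nu$-th bracket is then at least $h_\nu^{-2}s_{\delta h_\nu^2}$.

(a) Decouple the pieces in (9) and apply min–max. This gives the upper bound. The bound is finite by (4), so the fibres have compact resolvent.

For the lower bound, use the model eigenfunctions $\psi_i(z/h_\nu)$, multiplied by $e^{i(\theta_1+2\pi l)x}$ for ridges. They vanish on the bases, so they extend by zero to $U$ and to the other horns.

(b) Inequalities (9) and (7), with $\delta$ arbitrarily small, give the required lower bounds on eigenvalues.

For the upper bounds, fix $\Lambda$. Let $u$ be a combination of fibre eigenfunctions of $U$ with eigenvalues at most $\Lambda$. Then $\|\Delta^ju\|\le\Lambda^j\|u\|$ for every $j$. Even reflection in $\{z=0\}$ and interior elliptic estimates give
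$$|u|+|\nabla u|\le C(n,\rho,\Lambda)\|u\|\quad\text{on }\{z=0,\ |y|\le\rho/2\}.$$
Extend $u$ into the horns so that it is independent of $z$. The horns have total volume $O(W)$, so the extension has squared $H^1$ norm $O(W)\|u\|^2$ on them.

Now add a combination $v$ of model eigenfunctions with eigenvalues at most $\Lambda$. The form and squared norm of the sum differ from those of the pair $(u,v)$ by $O(\sqrt W)(\|u\|^2+\|v\|^2)$. Min–max completes the proof.

(c) Rescale (5) with $\epsilon=\delta h_\nu^2$. The left side in (c) is at most $C\delta h_\nu$ times the square root of the $\nu$-th bracket in (9). Now use (8). ∎

## 5. Proof of Theorem 2

### 5.1. Construction

We use ridges with $d=n-2$ and $\varphi(z)=1-z$. In this section $C$ denotes constants depending only on $n$. Put
$$g=(\gamma_2/\gamma_1)^{1/3}>1,\qquad c=\sqrt{g-1},$$
$$\mu_{2j}=g^j,\qquad\mu_{2j+1}=g^j+cg^{j/2},\qquad h_f=(\gamma_1/\mu_f)^{1/2}.$$
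A ridge of height $h_f$ has $\mu_{f,1}=\mu_f$ and $\mu_{f,2}=g^3\mu_f$.

Choose $j_0\geq1$ so that for all $j\ge j_0$,
$$g^j>\beta_m+1,\qquad\mu_{2j+1}<g^{j+1},\qquad h_{2j}\le H.$$
Set $L=g^{j_0+1}$, and let $U_t$ be the admissible family of Section 3 for this $L$.

For each $f\ge2j_0$, attach
$$M_f=MB^f\quad\text{ridges of height }h_f\text{ and width }w_f=\omega h_f^{1/\tau}.$$
The parameters are chosen in the following order.

1. A small $\delta$ and a large **even** integer $B$, depending only on $n$, are specified in §5.3.
2. The exponent $\tau=\tau(n)\in(0,1)$ is so small that $\sum_fB^fh_f^{1/(n\tau)-5}<\infty$. This is possible because $h_f$ decays geometrically.
3. The integer $M$ is large in terms of the family $U_t$, as specified in §§5.2 and 5.3.
4. Finally, $\omega>0$ is small.

As $\omega\to0$, we have $W\to0$ and $\sum_fM_fw_f\to0$. So for small $\omega$ the ridges fit side by side in the box (3), independently of $t$, and Lemma 11 applies. Call the resulting domain $\Omega_t$. By (U3), its eigenvalues are continuous in $(t,\theta)$.

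Within $\Pi$, the domain $\Omega_t$ is the subgraph of
$$\Phi(y)=\sup_\nu h_\nu\big(1-|y-y_\nu|/w_\nu\big)_+.$$
Each function in this supremum has $\tau$-Hölder seminorm at most $h_\nu w_\nu^{-\tau}=\omega^{-\tau}$. Hence so does $\Phi$. Away from the ridges the boundary is smooth.

### 5.2. Energies up to $L$

Choose $K$ such that every fibre of every $U_t$ has at most $K$ eigenvalues in $[0,L]$. We require $M>K$. We claim that the combined list in Lemma 11(b) is admissible.

All model eigenvalues exceed $\beta_m+1$. So (A1) holds, and (A2) holds whenever $b_k\le\beta_m+1$.

Suppose (A2) fails for some $t$ and $k$, with $\lambda=b_k\in(\beta_m+1,L]$. Then, for every $\theta$, the combined list satisfies
$$\#\{\text{eigenvalues}<\lambda\}\le k\le\#\{\text{eigenvalues}\le\lambda\}.\tag{10}$$
By Lemma 5(c), there are $k',\theta,\theta'$ with
$$\lambda_{k'}(U_t,\theta)<\lambda<\lambda_{k'}(U_t,\theta').$$
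Only finitely many values of $\theta_1$ make $\lambda$ a model eigenvalue, so we can move $\theta$ and $\theta'$ slightly to avoid them.

The number of model eigenvalues below $\lambda$ is divisible by $M$. Thus (10) at $\theta$ shows that the residue of $k$ modulo $M$ lies in $[k',K]$. At $\theta'$ it shows that this residue lies in $[0,k'-1]$. This contradiction proves the claim.

By Lemmas 11(b) and 5, for each sufficiently small $\omega$ there is a $t$ with
$$\sigma(A_{\Omega_t})\cap[0,L]=S\cap[0,L].\tag{11}$$

### 5.3. Energies above $L$

We show that $[L,\infty)\subset\sigma(A_{\Omega_t})$ for every $t$. Fix $\lambda\in[g^{j+1},g^{j+2}]$ with $j\ge j_0$. Write $N_f(\theta_1)$ and $\tilde N_f(\theta_1)$ for the counting functions at $\lambda$ of one ridge of height $h_f$.

**Step 1: estimates for one ridge.** Let $Z(\kappa,\theta_1)=\#\{l\in\mathbb Z:|\theta_1+2\pi l|<\kappa\}$. Then
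$$|Z(\kappa,\theta_1)-\kappa/\pi|\le1,\qquad\int_{-\pi}^\pi Z(\kappa,\theta_1)\,d\theta_1=2\kappa.$$
We have $N_f=\sum_iZ(\kappa_{f,i},\cdot)$ with $\kappa_{f,i}=(\lambda-\mu_{f,i})_+^{1/2}$, and similarly with tildes.

Put $x_f=h_f\sqrt\lambda$. By (4), at most $Cx_f^{n-1}$ of the $\tilde\kappa_{f,i}$ are nonzero, and all vanish unless $x_f\ge1/C$. By (7),
$$0\le\tilde\kappa_{f,i}-\kappa_{f,i}\le C\sqrt\delta\,x_f^{3/2}.$$
Therefore, for all $\theta_1$ and $\theta_1'$,
$$\int_{-\pi}^\pi(\tilde N_f-N_f)\le C\sqrt\delta\,x_f^{n+1},\qquad\tilde N_f(\theta_1')-N_f(\theta_1)\le Cx_f^{n+1}.\tag{12}$$

**Step 2: a height at which the parity changes.** We have $cg^{j/2}\le\kappa_{2j,1}\le g^{1+j/2}$ and $\kappa_{2j,1}^2-\kappa_{2j+1,1}^2=cg^{j/2}$. Hence
$$\frac c{2g}\le\kappa_{2j,1}-\kappa_{2j+1,1}\le1.$$
Put $c_1=c/(4g)\le1/8$. It follows that for some $F\in\{2j,2j+1\}$,
$$\operatorname{dist}(\kappa_{F,1},\pi\mathbb Z)\ge c_1.$$
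Since $\mu_{F,2}\ge g^{j+3}>\lambda$, we have $N_F=Z(\kappa_{F,1},\cdot)$. This function is odd-valued on $(0,c_1)$, where it equals its value at $0$. It is even-valued on $(\pi-c_1,\pi)$, where it equals its value at $\pi$.

**Step 3: the shorter ridges cannot cancel this change.** For all $f$ we have $x_f\le Cg^{(F-f)/4}$. By (12), the set of $\theta_1$ where $\tilde N_f\ne N_f$ for some $f\ge F$ has measure at most $C\sqrt\delta$. Fix $\delta$ so that this bound is less than $c_1$.

Choose $\theta_1\in(0,c_1)$ and $\theta_1'\in(\pi-c_1,\pi)$ outside this set, and put
$$T=\sum_{f\ge F}M_fN_f.$$
Since $B$ is even, $T(\theta_1)-T(\theta_1')$ is an odd multiple of $M_F$. After exchanging the two points if necessary, it is at least $M_F$.

**Step 4: the remaining contributions are smaller.** Let $\theta,\theta'$ have first coordinates $\theta_1,\theta_1'$. Lemma 11(a), (12) and (U2) give
$$N_{\Omega_t}(\lambda,\theta)-N_{\Omega_t}(\lambda,\theta')\ge M_F-CM_F\sum_{s\ge1}\Big(\frac{g^{(n+1)/4}}B\Big)^s-C_U(2\lambda+2)^{n/2}.$$
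Fix the even integer $B>g^{(n+1)/4}$ so large that the first subtracted term is at most $M_F/3$.

Since $1\le\lambda\le g^{F/2+2}$, the second subtracted term is at most $C_U(2g)^nB^F$. This is less than $M_F/3$ once $M>3C_U(2g)^n$.

Thus $N_{\Omega_t}(\lambda,\cdot)$ is not constant, and $\lambda\in\sigma(A_{\Omega_t})$. The choices of $\delta$, $B$ and $M$ do not depend on $\lambda$, $t$ or $\omega$. Together with (11), this proves **Theorem 2**. ∎

## 6. Proof of Theorem 3

Let $O$ be the interior of $S$ relative to $[0,\infty)$. After decreasing $\alpha$ and increasing $\beta$, we may assume $[0,\alpha]\cup[\beta,\infty)\subset O$. Theorem 1, with the single gap $(\alpha,\beta)$, gives a domain $\Omega_0$ with $\sigma(A_{\Omega_0})\subset O$.

By (U1), we can choose boxes $\Pi_1,\Pi_2,\dots$ for spikes on a flat part of $\partial\Omega_0$, such that all their translates are pairwise disjoint. Choose a sequence of positive numbers $s_j\in O$ that is dense in $O$.

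**Tuning a spike.** Take $d=n-1$ and $\varphi=e^{2cz/d}$. The $\gamma_i$ are the eigenvalues of the quotient
$$\int_0^1|v'|^2e^{2cz}\,dz\Big/\int_0^1|v|^2e^{2cz}\,dz,\qquad v(0)=0.$$
The number $\gamma_1$ is continuous in $c$ and equals $\pi^2/4$ at $c=0$. The test function $\min(2z,1)$ gives $\gamma_1\le4e^{-c}$. So $\gamma_1$ takes every value in $(0,\pi^2/4]$.

Also, $\gamma_2$ is at least the lowest eigenvalue with Dirichlet conditions at both ends, which is $c^2+\pi^2$. We can therefore choose a small height $h_j$, and then $c_j$, so that the $j$-th spike has first model eigenvalue $s_j$ and all others above $\beta+1$.

**Induction.** Suppose $\sigma(A_{\Omega_{j-1}})\subset O$. Attach the $j$-th spike periodically in $\Pi_j$ to obtain $\Omega_j$.

The combined list of Lemma 11(b), truncated at $\beta+1$, lies in a compact subset of $O$, uniformly in $\theta$. So a sufficiently thin spike gives $\sigma(A_{\Omega_j})\subset O$. By Lemma 11(c), we can also arrange that a normalized function $\Psi_j$ supported in the spike satisfies
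$$\Big|\int\nabla u\cdot\nabla\Psi_j-s_j\int u\Psi_j\Big|\le j^{-1}\|u\|_{H^1(\Omega_j)}.\tag{13}$$
Put $\Omega=\bigcup_j\Omega_j$. It is a periodic domain, and $\Psi_j\in H^1(\Omega)$.

**The inclusion $S\subset\sigma(A_\Omega)$.** Given $s\in S$, take a subsequence with $s_j\to s$. By (13),
$$\|(A_\Omega-s)(A_\Omega+1)^{-1/2}\Psi_j\|\to0.$$
If $s$ were outside the spectrum, then $|\lambda-s|(1+\lambda)^{-1/2}$ would have a positive lower bound on the spectrum. This would contradict $\|\Psi_j\|=1$.

**The inclusion $\sigma(A_\Omega)\subset S$.** For $f\in L^2(\Omega)$, let $R_jf=u_j$ be $(A_{\Omega_j}+1)^{-1}(f|_{\Omega_j})$, extended by zero. Extend its gradient by zero as well.

The pairs $(u_j,\nabla u_j)$ are bounded in $L^2$. Every compact subset of $\Omega$ lies in some $\Omega_j$, so each weak limit point has the form $(u,\nabla u)$ with $u\in H^1(\Omega)$. Testing the equation with restrictions of functions in $H^1(\Omega)$ gives $u=(A_\Omega+1)^{-1}f$. Moreover,
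$$\|u_j\|_{H^1(\Omega_j)}^2=(f,u_j)\to(f,u)=\|u\|^2_{H^1(\Omega)}.$$
Hence the self-adjoint contractions $R_j$ converge strongly to $(A_\Omega+1)^{-1}$. Their spectra lie in the closed set $\{0\}\cup\{(1+s)^{-1}:s\in S\}$, so the spectrum of the limit lies there too. This proves **Theorem 3**. ∎
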